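# Local Quasiparticles in Finite-Temperature Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weldon's operator theory of thermal quasiparticles builds the exact complex energy $\mathcal E(k)=E(k)-i\gamma(k)$ into the unperturbed propagator. Its states do not form a Hilbert space, and its free fields violate microcausality whenever the width depends on momentum. Both defects are removed here, and the energies for which this can be done with the quasiparticle as the longest-lived mode are determined. Under a regularity assumption, $\mathcal E$ is the leading pole of a local propagator with positive spectral function if and only if $1+\mathcal K\gamma-|E'|$ exceeds a positive multiple of $1/(k^2+m^2)$, where $\mathcal K=\sqrt{-d^2/dk^2}$. Necessity holds at any coupling. Sufficiency is proved by constructing the propagator from $\mathcal E$ alone. The resulting theory has a self-adjoint Hamiltonian whose leading resonances are the quasiparticle energies, and its resummed perturbation theory is causal at every order. The criterion also gives a sharp bound on the integrated damping rate in terms of the asymptotic thermal mass.

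## I. Introduction

A particle in a heat bath has a shifted energy and a finite lifetime. Weldon showed that perturbation theory fails near thresholds unless the unperturbed propagator already has its pole at the exact complex energy [1,2]. He then constructed an operator theory in which this pole, and the cuts built from it, are eigenvalues of a Hamiltonian, and in which thermal Green functions are vacuum matrix elements [1,3].

That construction gives up three features of ordinary field theory:

- The eigenstates have no norm, so there is no Hilbert space.
- The Bose-Einstein factors require a Lagrangian with arbitrarily many time derivatives.
- The unperturbed commutator does not vanish outside the light cone.

The first two can be avoided by using a continuous mass spectrum [4]. The third is harder. Resummed spectral functions can violate locality [5], and a momentum-dependent width is known to do so [6]. Thermoparticle propagators are local [7,8], but they are not built on a prescribed complex pole. Ali, Lowdon and Philipsen point out that it is unclear what determines the form of $E(k)$ and $\gamma(k)$ in the pole approach [8].

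The standard causality constraint on a singularity $k_0(k)$ is $\operatorname{Im}k_0\le|\operatorname{Im}k|$, due to Heller, Serantes, Spaliński and Withers [9]. Its consequences for dispersion laws and their causal completions have been developed in [10–12]. It involves complex momenta, and near the real axis it says nothing about a damped mode. In fact Gavassino has shown that any stable dispersion relation at real $k$ can be reproduced in a causal model by preparing suitable initial data [13].

This paper shows that there is an exact constraint at real momenta once the pole is the longest-lived part of the retarded propagator. Define

$$
\mu(k)=1+\mathcal K\gamma(k)-|E'(k)|,\qquad 
\mathcal K\gamma(k)=\frac1\pi\int_0^\infty\frac{2\gamma(k)-\gamma(k+s)-\gamma(k-s)}{s^2}\,ds .
\tag{1}
$$

The constraint is

$$
\inf_k\,(k^2+m^2)\,\mu(k)>0,
\tag{2}
$$

where the value of the reference mass $m>0$ is immaterial. It is also sufficient: whenever it holds, there is a quasiparticle operator theory that keeps all three of the features listed above. To my knowledge both statements are new.

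The mathematical method comes from the theory of Beurling–Malliavin multipliers [14]. The idea of combining a subharmonic weight with Hörmander's estimate is taken from Cohen [15], who credits Bourgain.

Section II states the theorem. Sections III and IV prove necessity and sufficiency. Section V constructs the operator theory, and Sec. VI gives applications. The standard results used are listed in Appendix A.

## II. Breakdown of locality for free quasiparticles

### A. Admissible propagators

The state is homogeneous and isotropic. The momentum $k$ is taken along a fixed axis and may have either sign. Complex momentum is written $z=x+iy$. Set $m=1$, $\langle x\rangle=(1+x^2)^{1/2}$ and $\omega(z)=(z^2+1)^{1/2}$. For $t\ge0$ let

$$
G(t,k)=i\int d^3r\,e^{-i\vec k\cdot\vec r}\,\big\langle[\phi(t,\vec r),\phi(0)]\big\rangle .
\tag{3}
$$

The retarded propagator and the spectral function are

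$$
D_R=-\int_0^\infty dt\,e^{ik_0t}G,\qquad \rho=2\int_0^\infty dt\,G\sin k_0t .
\tag{4}
$$

Call $G$ *admissible* if it has three properties:

- (a) The commutator vanishes for $|\vec r|>t$.
- (b) $\rho\ge0$ for $k_0>0$.
- (c) $\int_0^\infty k_0\rho\,dk_0=\pi$.

These hold for a local canonical field in equilibrium, whatever its interactions.

By the Paley–Wiener–Schwartz theorem, (a) means that $G(t,z)$ is even, entire, and bounded by a polynomial in $|z|$ times $e^{t|y|}$. One complex variable suffices because $|\operatorname{Im}\sqrt{\vec k\cdot\vec k}\,|\le|\operatorname{Im}\vec k|$. Properties (b) and (c) give $|G|\le t$ at real $k$, so by Phragmén–Lindelöf

$$
|G(t,z)|\le t\,e^{t|y|}.
\tag{5}
$$

The energy $\mathcal E=E-i\gamma$, with $E>0$, is the *leading pole* on an interval if

$$
G(t,k)=R\,e^{-i\mathcal Et}+R^*e^{i\mathcal E^*t}+O\big(e^{-(\gamma+\Delta)t}\big)\qquad(t\to\infty).
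\tag{6}
$$

Here $E$, $\gamma$ and $R\ne0$ are real-analytic in $k$. The gap $\Delta>0$ and the error bound need only be uniform on compact subintervals. Weldon's width is $\Gamma=2\gamma$.

The energy is *regular* if $E$ and $\gamma$ are even, $\inf E>0$, $0<\gamma\le\varepsilon$, and both functions continue analytically to a region $|y|<c\langle x\rangle^{-p}$ in which

$$
|E(z)-\omega(z)|+|\gamma(z)|\le\varepsilon\langle x\rangle^{p}.
\tag{7}
$$

Here $0<c\le1/2$ and $p\ge0$. The number $\varepsilon$ need not be small.

### B. The two-pole propagator

The unperturbed propagator of [1] is $1/[(k_0-\mathcal E)(k_0+\mathcal E^*)]$. It corresponds to

$$
f(t,k)=e^{-\gamma t}\,\frac{\sin Et}{E},\qquad 
\rho_f=\frac{4\gamma k_0}{(k_0^2-E^2-\gamma^2)^2+4\gamma^2k_0^2}.
\tag{8}
$$

This satisfies (b) and (c). Suppose that $\mathcal E$ is regular and that (a) holds too. Then every Taylor coefficient in

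$$
f=t-\gamma t^2+\tfrac16(3\gamma^2-E^2)t^3+\dots
$$

is the Fourier transform of a distribution supported at $\vec r=0$, and so is a polynomial in $k$. Since $\gamma$ is bounded, it is constant. A momentum-dependent width therefore requires additional singularities. The question is whether they can all lie below the quasiparticle pole.

### C. Statement of the result

**Theorem.** *Let $\mathcal E$ be regular.*

*(i) There is an admissible $G$ with leading pole $\mathcal E$ on the whole real axis if and only if (2) holds.*

*(ii) Suppose $\langle k\rangle^2\mu\ge\mu_0>0$, and let $\Lambda>0$. Then $G$ can be chosen so that its pole term is $Ze^{-k^2/\Lambda^2}f$, with a constant $Z>0$, and*

$$
1-C\varepsilon\le Z<1,\qquad 
|G-f|\le\Big(C\varepsilon+C'\frac{k^2}{\Lambda^2}\Big)e^{-\gamma t}\quad\text{for all }t\ge0 .
\tag{9}
$$

*Here $C'=1+1/\inf E$, and $C$ depends only on $c$, $p$, $\mu_0$, $\Lambda$, $\inf E$ and an upper bound for $\varepsilon$.*

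Thus at weak damping, and for $k\ll\Lambda$, the local propagator differs little from Weldon's, uniformly in time.

## III. Restriction on the exact quasiparticle energy

This section uses only analyticity and the bound (5), in which the prefactor $t$ could be any polynomial in $t$. Regularity is not assumed.

### A. Decay at complex momentum

Define the growth rate at complex momentum and the slowest decay rate at real momentum by

$$
u(z)=\limsup_{t\to\infty}\frac1t\log|G(t,z)|,\qquad \gamma_*(k)=-u(k)\in[0,\infty].
\tag{10}
$$

Let $P_y$ denote convolution with the Poisson kernel $y/[\pi(x^2+y^2)]$. The function $e^{itz}G(t,z)$ is bounded in the upper half-plane, so

$$
\log|G(t,x+iy)|\le ty+P_y\big[\log|G(t,\cdot)|\big](x).
$$

For $t\ge1$ the function $t^{-1}\log|G(t,k)|$ is bounded above. Divide by $t$ and apply Fatou's lemma to obtain

$$
u(x+iy)\le y-P_y\gamma_*(x),\qquad y>0 .
\tag{11}
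$$

The integral defining $D_R(k_0,z)$ converges for $\operatorname{Im}k_0>u(z)$. Every singularity therefore satisfies $\operatorname{Im}k_0\le y-P_y\gamma_*(x)$. This is strictly stronger than the inequality of [9] unless $\gamma_*$ vanishes almost everywhere.

### B. Group velocity

Suppose that (6) holds near a real point $k$. Continue the two pole terms analytically to a small disc centered at $k$. Their frequencies become $\pm E(z)-i\gamma(z)$.

The remainder in (6) is then analytic in the disc and is bounded there by $Ce^{Bt}$ for some $B$. If the disc is small enough, the remainder is bounded on the real diameter by $Ce^{-[\gamma(k)+3\Delta/4]t}$. Apply the two-constants theorem in each half-disc. The harmonic measure of the diameter tends to 1 as $z\to k$, so in a smaller disc the remainder is $O(e^{-[\gamma(k)+\Delta/2]t})$.

Close to $k$ both pole terms decay more slowly than this. They have distinct frequencies and nonzero coefficients, so they cannot cancel. Hence

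$$
u(z)=h(z)\equiv-\operatorname{Re}\gamma(z)+|\operatorname{Im}E(z)|
\tag{12}
$$

near $k$. In particular $u(k+iy)=-\gamma(k)+|E'(k)|\,|y|+O(y^2)$.

Insert this in (11), divide by $y$, and let $y\to0$ in Eq. (A1). Dominated convergence applies near $s=0$, and monotone convergence applies to the terms $\gamma_*(k\pm s)$ elsewhere. The result is

$$
|E'(k)|\le1+\mathcal K\gamma_*(k).
\tag{13}
$$

This requires a leading pole only near $k$. At other momenta $\gamma_*$ may come from any kind of singularity.

### C. The strict inequality

Now let $\mathcal E$ be even and leading on the whole axis, with $\gamma$ bounded. Then $\gamma_*=\gamma$. Put

$$
\Phi_0(z)=|y|-P_{|y|}\gamma(x).
$$

By Appendix A, $u$ agrees almost everywhere with a subharmonic function $\tilde u$. Since $h$ is subharmonic, $\tilde u=h$ near the real axis. By (11), the function $V=\Phi_0-\tilde u$ is nonnegative and superharmonic in the upper half-plane. Moreover

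$$
V(k+iy)=\mu(k)\,y+o(y).
$$

By the minimum principle, $V$ is either strictly positive or identically zero.

Suppose $V>0$. It then has a positive lower bound on the disc $|z-i|\le1/2$. Outside this disc the minimum principle gives

$$
V(z)\ge c_0\log\Big|\frac{z+i}{z-i}\Big|
$$

for some $c_0>0$. Letting $y\to0$ gives $\mu\ge2c_0/\langle k\rangle^2$, which is (2).

Suppose instead that $V\equiv0$. Then $|\operatorname{Im}E(z)|$ is harmonic in a half-disc centered at the origin. It is nonnegative, and it vanishes on the imaginary axis because $E$ is even and real. It therefore vanishes identically, and $E$ is constant.

It follows that $\Phi_0=-\operatorname{Re}\gamma(z)$ on both sides of the real axis, so $\Phi_0$ is harmonic in the whole plane. Being bounded below, it is constant. This contradicts $\Phi_0\ge|y|-\sup\gamma$, and necessity is proved.

## IV. Local quasiparticle propagator

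Assume now that $\mathcal E$ is regular and $\langle k\rangle^2\mu\ge\mu_0$. For constant $b>0$ the function

$$
f_b(t,z)=e^{-bt}\,\frac{\sin\omega t}{\omega}
$$

is a damped Klein-Gordon propagator and is admissible. The plan is to approximate $f-f_{2\varepsilon}$ by a local function, with an error that decays faster than $f$.

The notation $X\lesssim Y$ means $X\le C\langle x\rangle^sY$, where $C$ and $s$ depend only on the data listed in the theorem. The constant $C$ may also depend on the integer $N$ introduced below, but the exponent $s$ does not.

### A. Choice of weight

Cauchy's estimates give polynomial bounds on the derivatives of $E$ and $\gamma$ for $|y|\le\frac c2\langle x\rangle^{-p}$. Taylor's theorem and Eq. (A2) then give

$$
\big|\Phi_0-h-\mu(x)|y|\big|\lesssim y^2
$$

in that region.

The function corresponding to $h$ for $f_{2\varepsilon}$ is $h_0=-2\varepsilon+|\operatorname{Im}\omega|$. For $|y|\le1/2$,

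$$
|\operatorname{Im}\omega|=\frac{|xy|}{\operatorname{Re}\omega}\le\frac{|xy|}{\sqrt{x^2+3/4}} .
$$

Since $\gamma\le\varepsilon$, this gives $\Phi_0-h_0\ge\frac38|y|\langle x\rangle^{-2}$.

One can therefore choose $y_0(x)=c_1\langle x\rangle^{-q}$, with $c_1$ small and $q$ large, such that

$$
\Phi_0-\max(h,h_0)\ge\kappa\,\frac{|y|}{\langle x\rangle^2}\qquad\text{for }|y|\le y_0,
\tag{14}
$$

where $\kappa=\min(\mu_0/2,\,3/8)$.

This margin allows the decay rate on the real axis to be increased. Define

$$
\delta(x)=c_2\langle x\rangle^{-q-2},\qquad \Phi(z)=|y|-P_{|y|}(\gamma+\delta)(x).
\tag{15}
$$

By Eq. (A3), $|\mathcal K\delta|\le Cc_2\langle x\rangle^{-2}$ and $P_{|y|}\delta\le\delta+Cc_2|y|\langle x\rangle^{-2}$. For small $c_2$ the weight $\Phi$ then has two properties.

First, $\Phi$ is subharmonic in the plane. It is continuous and is harmonic off the real axis. Across the axis $\partial_y\Phi$ jumps by $2(1+\mathcal K\gamma+\mathcal K\delta)\ge2(\mu+\mathcal K\delta)\ge0$.

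Second,

$$
\max(h,h_0)\le\Phi\qquad\text{on the band }y_0/2\le|y|\le y_0 .
\tag{16}
$$

This follows from (14), because $\delta\le2(c_2/c_1)|y|\langle x\rangle^{-2}$ on the band.

A second weight will supply decay at large momentum:

$$
\Psi(z)=|y|-\log|x+i(1+|y|)| .
$$

It is subharmonic, since its jump in $\partial_y$ is $2(1-\langle x\rangle^{-2})\ge0$. For $|y|\le1$ it equals $-\log\langle x\rangle+O(1)$. Both $\Phi$ and $\Psi$ are at most $|y|$.

### B. Removal of the acausal part

Let $A(z)=e^{-z^2/\Lambda^2}$ and $g=A\,(f-f_{2\varepsilon})$. Write $f=e^{-\gamma t}\int_0^t\cos Es\,ds$, and interpolate linearly between the parameters $(2\varepsilon,\omega)$ and $(\gamma,E)$. The exponent $-\operatorname{Re}\gamma+|\operatorname{Im}E|$ is convex in these parameters. With (7) this gives, for $j\le3$ and $|y|\le y_0$,

$$
|\partial_t^jg|\lesssim\varepsilon(1+t)^2\,e^{-x^2/\Lambda^2}\,e^{t\max(h,h_0)} .
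\tag{17}
$$

Let $\chi(z)=\chi_0(y/y_0(x))$, where $\chi_0$ is smooth and even, equals 1 on $[-\frac12,\frac12]$, and is supported in $(-1,1)$. The function $\chi g$ is defined in the whole plane. It fails to be analytic only on the band, where

$$
\bar\partial(\chi g)=g\,\bar\partial\chi,\qquad |\bar\partial\chi|\lesssim1 .
$$

Fix a positive integer $N$. For $\ell=0,1,\dots$ let $S_\ell$ be Hörmander's linear solution operator for $\bar\partial$, Eq. (A4), with the subharmonic weight

$$
w_\ell=\ell\,\Phi+N\Psi .
$$

Choose a smooth $\eta$ supported in $(-1,1)$ whose integer translates sum to 1. Put $\eta_\ell(t)=\eta(t-\ell-N-1)$ and $\vartheta=\sum_{\ell\ge0}\eta_\ell$. Then $\vartheta=0$ for $t\le N$ and $\vartheta=1$ for $t\ge N+1$.

On the support of $\eta_\ell$ one has $N<t-\ell<N+2$. There (16), (17) and the Gaussian factor give

$$
\int d^2z\,|\partial_t^jg\,\bar\partial\chi|^2e^{-2w_\ell}\le C\varepsilon^2(1+t)^4,\qquad j\le3 .
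\tag{18}
$$

Define

$$
\xi=\sum_{\ell\ge0}\eta_\ell(t)\,S_\ell\big(g\,\bar\partial\chi\big),\qquad F=\vartheta\,\chi g-\xi .
\tag{19}
$$

Then $\bar\partial F=0$, so $F$ is entire in $z$. Average $\xi$ over the symmetries $\xi(z)\to\xi(-z)$ and $\xi(z)\to\xi(\bar z)^*$, which leave $\chi g$ and the weights unchanged. This makes $F$ even, and real on the real axis.

For each term in (19), $w_\ell\le(\ell+N)|y|\le t|y|$. Hence $Fe^{-t|y|}/(1+|z|^2)$ is square integrable. The mean-value inequality on unit discs gives

$$
|F|\le C_t(1+|z|)^2e^{t|y|}.
$$

Thus **$F$ is supported in the light cone**, and it vanishes for $t\le N$.

It remains to bound $\xi$ at real $k$, where $w_\ell=-\ell(\gamma+\delta)-N\log\langle k\rangle$. The function $\xi$ is analytic for $|y|<y_0/2$, and near the axis $|\Phi(z)-\Phi(k)|\lesssim|z-k|$. Take a disc centered at $k$ with radius $[C\langle k\rangle^s(1+t)]^{-1}$. For suitable $C$ and $s$ it lies in the region of analyticity, and $w_\ell$ varies on it by a bounded amount.

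Because $S_\ell$ is linear and bounded, it commutes with $\partial_t$. The mean-value inequality on this disc, together with (18) and (A4), gives

$$
|\partial_t^j\xi(t,k)|\lesssim\varepsilon(1+t)^3\langle k\rangle^{-N}e^{-(\gamma+\delta)t},\qquad j\le3 .
\tag{20}
$$

### C. Positivity

Put $b=1+2\varepsilon$ and

$$
G=Z\,(f_{2\varepsilon}+F)+(1-Z)\,f_b .
\tag{21}
$$

Every term is local, and $\partial_tG=1$ at $t=0$. At real momentum

$$
G=Z\big[Af+(1-A)f_{2\varepsilon}+r\big]+(1-Z)f_b,\qquad r=-(1-\vartheta)g-\xi .
\tag{22}
$$

The remainder $r$ vanishes at $t=0$. It also obeys (20), because its first term is Gaussian in $k$ and vanishes for $t\ge N+1$.

Integrals over $t$ cost only fixed powers of $1/\delta$, which is polynomially bounded. So $N$ can now be fixed large enough that

$$
|r|\le C\varepsilon e^{-\gamma t},\qquad 
|\partial_t^2r(0,k)|+\int_0^\infty dt\,\big(t|r|+|\partial_t^3r|\big)\le C\varepsilon\langle k\rangle^{-4}.
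$$

Let $\rho_r$ be the sine transform (4) of $r$. For $0<k_0\le1$ use $|\sin k_0t|\le k_0t$. For $k_0>1$ integrate by parts three times:

$$
\rho_r=-\frac{2}{k_0^3}\Big[\partial_t^2r(0,k)+\int_0^\infty dt\,\partial_t^3r\,\cos k_0t\Big].
$$

Together these give

$$
|\rho_r|\le C\varepsilon\,\frac{k_0}{(1+k_0^4)\langle k\rangle^4}\le C_1\varepsilon\,\rho_b .
\tag{23}
$$

The last step uses the explicit form (8) for the spectral function $\rho_b$ of $f_b$.

Choose $Z=1/(1+C_1\varepsilon)$. The spectral function of $G$ is then

$$
\rho=Z\big[A\rho_f+(1-A)\rho_{2\varepsilon}+(\rho_r+C_1\varepsilon\rho_b)\big],
$$

which is nonnegative for $k_0>0$. This is property (b). Property (c) follows from $\partial_tG(0,k)=1$ by Fourier inversion.

In (22), every term other than $ZAf$ is $O(e^{-(\gamma+\Delta)t})$ with $\Delta=\min(\varepsilon,\delta/2)$. So $\mathcal E$ is the leading pole, with $R=iZA/2E$. Finally,

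$$
G-f=(1-Z)(f_b-f)+Z(1-A)(f_{2\varepsilon}-f)+Zr,
$$

and $1-A\le k^2/\Lambda^2$ gives (9). This completes the proof of the theorem.

## V. Field theory of local quasiparticles

### A. Field operators and Hamiltonian

Given $\rho$, the operators follow from the standard construction of Araki and Woods [16], as applied to continuous spectra by Landsman [4]. Let

$$
n(k_0)=\frac1{e^{\beta k_0}-1},\qquad W=(1+n)\rho .
$$

By Sec. IV C, $W$ is nonnegative for both signs of $k_0$. It satisfies $W(-k)=e^{-\beta k_0}W(k)$.

Take the Fock space with vacuum $|0\rangle$ and $[a(k),a^\dagger(k')]=(2\pi)^4\delta^4(k-k')$. In this subsection $k$ and $X$ are four-vectors. Define

$$
H=\int\!\frac{d^4k}{(2\pi)^4}\,k_0\,a^\dagger a,\qquad 
\phi_\pm(X)=\int\!\frac{d^4k}{(2\pi)^4}\sqrt{W(\pm k)}\,\big[a(k)e^{-ik\cdot X}+\text{h.c.}\big].
\tag{24}
$$

This is a Hilbert space, and $H$ is self-adjoint.

The commutator of $\phi_\pm$ with itself has Fourier transform $W(\pm k)-W(\mp k)=\pm\rho$, and $\phi_+$ commutes with $\phi_-$. All commutators therefore vanish at spacelike separation.

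The time-ordered vacuum matrix elements are

$$
\begin{aligned}
D_{++}&=D_R+n(D_R-D_A),\\
D_{--}&=-D_A+n(D_R-D_A),\\
D_{+-}&=D_{-+}=e^{\beta k_0/2}\,n\,(D_R-D_A),
\end{aligned}
\tag{25}
$$

where $D_R-D_A=-i\rho$. This is the real-time thermal propagator matrix. It is obtained without a thermal trace and without a limit in the number of time derivatives.

### B. Poles and cuts

Fix a spatial momentum with $\gamma(k)<2\pi T$. By (20) and (22), $\rho$ continues meromorphically in $k_0$ slightly beyond the strip $|\operatorname{Im}k_0|\le\gamma$. Its only poles there are those of $ZA\rho_f$, and it falls as $|k_0|^{-3}$ on horizontal lines. The pole of $n$ at the origin is cancelled by the zero of $\rho$.

Shifting the contour in the Fourier transform of $W$ gives, for $t>0$ and some $\Delta'>0$,

$$
W(t,k)=\frac{ZA}{2E}\Big\{[1+n(\mathcal E)]e^{-i\mathcal Et}+n(\mathcal E^*)e^{i\mathcal E^*t}\Big\}+O\big(e^{-(\gamma+\Delta')t}\big).
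\tag{26}
$$

Consider the state of $j$ quanta created by $j$ fields with such momenta $k_1,\dots,k_j$. Apart from normalization, the expectation value of $e^{-iHt}$ in this state is $\prod_iW(t,k_i)$. The corresponding matrix element of $(k_0-H)^{-1}$ therefore continues into the lower half-plane. Down to and including the line $\operatorname{Im}k_0=-\sum_i\gamma(k_i)$, its only possible singularities are simple poles at

$$
k_0=\lambda(k_1)+\dots+\lambda(k_j),\qquad \lambda=\mathcal E\ \text{or}\ -\mathcal E^* .
\tag{27}
$$

These are the energies whose momentum integrals produce the quasiparticle cuts of [1,2], and (26) supplies the same statistical factors. Weldon's complex eigenvalues are thus the leading resonances of a self-adjoint operator in a Hilbert space.

### C. Resummed perturbation theory

As in [1], the difference between the inverse propagators is treated as a counterterm. Its retarded entry is

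$$
\delta\Pi_R=D_R^{-1}-(k_0^2-k^2-m^2),
$$

and the KMS condition fixes the other entries.

If $\mathcal E$ is a simple pole of the exact propagator $D_R'$, then $\Pi_{qp}=D_R^{-1}-D_R'^{-1}$ vanishes at $k_0=\mathcal E$. Every term $D_R(\Pi_{qp}D_R)^j$ then has at most a simple pole there. The multiple quasiparticle poles responsible for the threshold breakdown are absent, just as in [1].

The new feature is that the counterterm is causal. Write $G=G_1+ZF$ with $G_1=Zf_{2\varepsilon}+(1-Z)f_b$, and let $L_b=(\partial_t+b)^2-\nabla^2+1$. Then

$$
L_{2\varepsilon}L_b\,G_1=Q\,\delta^4,\qquad Q=ZL_b+(1-Z)L_{2\varepsilon}.
$$

The operator $Q$ is again a damped Klein-Gordon operator. So the retarded convolution inverse $G_1^{-1}=L_{2\varepsilon}L_bQ^{-1}$ is supported in the forward cone. The same is true of

$$
G^{-1}=\sum_{j\ge0}\big(-Z\,G_1^{-1}*F\big)^{*j}*G_1^{-1},
$$

where the sum is locally finite because its $j$th term vanishes for $t<jN$. Hence $\delta\Pi_R$ is supported in the forward cone.

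Now take any diagram for the retarded propagator in the Keldysh $r/a$ basis. Every vertex, including the counterterm, has at least one $a$ leg. An $a$ leg contracts only with an $r$ leg, through $D_R$.

Start at the source and leave each vertex along an $a$ leg. The path either closes a retarded loop, which vanishes, or arrives at the observation point. Each step lies in the forward cone. Every diagram therefore vanishes at spacelike separation, and local ultraviolet subtractions do not alter this.

## VI. Sample results

### A. A Lorentzian width

Restore $m$, and take

$$
E=\sqrt{k^2+m^2},\qquad \gamma=\gamma_\infty+\frac{\alpha m^2}{k^2+m^2},\qquad \alpha>0,\quad\gamma_\infty\ge0 .
\tag{28}
$$

This energy is regular, damped and subluminal for every $\alpha$. The Poisson integral is elementary and gives $\mathcal K\gamma=\alpha m(m^2-k^2)/(k^2+m^2)^2$. In terms of $v=|k|/E$,

$$
\frac{k^2+m^2}{m^2}\,\mu=\frac1{1+v}-\frac\alpha m\,(2v^2-1).
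$$

The infimum is $\frac12-\alpha/m$. So (28) is the leading pole of an admissible propagator **exactly when $\alpha<m/2$**.

As $\alpha$ and $\gamma_\infty$ tend to zero, the constants in the theorem remain bounded and $Z=1-O\big((\alpha+\gamma_\infty)/m\big)$.

### B. Damping and the asymptotic mass

Suppose that $\mathcal E$ is even and leading on the whole axis. Suppose also that $0\le\gamma-\gamma_\infty\le C/\langle k\rangle$ and that $E=k+m_\infty^2/2k+o(1/k)$ as $k\to+\infty$. Then

$$
\int_0^\infty dk\,\big[\gamma(k)-\gamma_\infty\big]<\frac\pi4\,m_\infty^2 .
\tag{29}
$$

To prove this, take a smooth $w\ge0$ supported in $[1,2]$ with $\int w(s)s^{-2}ds=1$. Section III C gives $1-E'+\mathcal K\gamma\ge\mu_0\langle k\rangle^{-2}$. Multiply by $Lw(k/L)$, integrate, and let $L\to\infty$.

The right side tends to $\mu_0$. After an integration by parts, the term $1-E'$ contributes $m_\infty^2/2$. Since $\mathcal K$ is symmetric and annihilates constants, the remaining term is

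$$
\int_{-\infty}^\infty dk\,\big[\gamma(k)-\gamma_\infty\big]\,(\mathcal Kw)(k/L).
$$

The function $\mathcal Kw$ is bounded and falls as $s^{-2}$. It is negative for $|s|<1$ and equals $-1/\pi$ at $s=0$.

The region $|k|>L/2$ contributes a bounded amount. Fatou's lemma in $|k|<L/2$ then shows that $\gamma-\gamma_\infty$ must be integrable. Dominated convergence now gives

$$
\frac{m_\infty^2}{2}-\frac2\pi\int_0^\infty dk\,(\gamma-\gamma_\infty)\ge\mu_0>0,
$$

which is (29).

For the family (28) the integral is $\pi\alpha m/2$, so the constant $\pi/4$ is optimal. The complex-mass formula $\mathcal E^2=k^2+m^2-im\Gamma_0$ has $\gamma\sim1/k$ and a finite $m_\infty$. It can therefore never be the leading pole at all momenta, however small $\Gamma_0>0$ is.

### C. Sound and diffusion

Inequality (11) also applies to the retarded function of any local operator. Smearing with a test function supported in the forward cone produces the bound (5) with a polynomial prefactor.

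Suppose that such a function has a pole $k_0=c_sz+O(z^2)$ at small imaginary $z$. Setting $x=0$ in (11), dividing by $y$, and using monotone convergence gives

$$
c_s+\frac2\pi\int_0^\infty dk\,\frac{\gamma_*(k)}{k^2}\le1 .
\tag{30}
$$

The telegraph equation $k_0^2+ik_0=k^2$ attains equality, with $c_s=0$. Its decay rate is $\frac12(1-\sqrt{1-4k^2})$ for $k<\frac12$ and $\frac12$ for larger $k$. The two ranges contribute $\pi/2-1$ and $1$ to the integral.

## VII. Discussion

If the exact propagator of a local theory is dominated at late times by a regular quasiparticle pole, then (2) holds. Sections IV and V then turn the energy $\mathcal E(k)$, with no further information about the theory, into an unperturbed theory that is local, positive and thermal and has the same leading pole. Conversely, no regular energy violating (2) can play this role. Positivity and the KMS condition thus place no restriction on such an energy beyond that of locality.

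There is no conflict with [13]. There the dispersion relation is produced by initial data prepared throughout space. Here it must control the late-time response to a point source.

Several matters are not settled. The theorem does not assert that a particular interacting theory has a leading pole, and it does not classify poles that lie below longer-lived singularities. For those, inequality (11) still applies.

The singularities of (21) below the quasiparticle pole depend on the construction. Section II B shows that some are unavoidable, and the counterterm compensates for them only in the full series. No claim is made about the convergence of that series.

## Appendix A: Results from complex analysis

**Poisson integrals.** Because the Poisson kernel is even and has unit integral,

$$
\frac{\sigma(x)-P_y\sigma(x)}{y}=\frac1\pi\int_0^\infty\frac{2\sigma(x)-\sigma(x+s)-\sigma(x-s)}{s^2+y^2}\,ds .
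\tag{A1}
$$

If the numerator is bounded in modulus by $Ms^2$, subtracting $\mathcal K\sigma$ gives

$$
|P_y\sigma-\sigma+y\,\mathcal K\sigma|\le\tfrac12My^2 .
\tag{A2}
$$

One may take $M=\max\big(\sup_{|s|\le1}|\sigma''(x+s)|,\ 4\sup|\sigma|\big)$.

If $|\sigma|$ and $|\sigma''|$ are at most $\langle x\rangle^{-2}$, split the integral at $s=1$ and use $\int_1^\infty s^{-2}\langle x\pm s\rangle^{-2}ds\le C\langle x\rangle^{-2}$. This gives

$$
|\mathcal K\sigma|+y^{-1}|P_y\sigma-\sigma|\le C\langle x\rangle^{-2}.
\tag{A3}
$$

**Subharmonic functions** [17].

- If $F$ is bounded and analytic in the upper half-plane and continuous up to the real axis, then $\log|F|$ is at most the Poisson integral of its boundary values.
- If $F$ is analytic in a half-disc, with $|F|\le M_1$ on the diameter and $|F|\le M_2$ throughout, then $|F|\le M_1^{\nu}M_2^{1-\nu}$. Here $\nu$ is the harmonic measure of the diameter. This is the two-constants theorem.
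- The supremum of a family of subharmonic functions that is locally uniformly bounded above agrees almost everywhere with a subharmonic function (Brelot–Cartan). A decreasing limit of subharmonic functions is subharmonic or identically $-\infty$.

The last two facts, applied to $\sup_{t\ge j}t^{-1}\log|G(t,z)|$ as $j\to\infty$, give the function $\tilde u$ of Sec. III C.

**Hörmander's estimate** [18, Theorem 4.4.2]. Let $w$ be subharmonic in the plane, and let $\int|\zeta|^2e^{-2w}d^2z$ be finite. Then $\bar\partial\xi=\zeta$ has a solution with

$$
\int d^2z\,\frac{|\xi|^2e^{-2w}}{(1+|z|^2)^2}\le\int d^2z\,|\zeta|^2e^{-2w}.
\tag{A4}
$$

The solution of least norm depends linearly on $\zeta$.

## References

[1] H. A. Weldon, "Quasiparticles in finite-temperature field theory," hep-ph/9809330.

[2] H. A. Weldon, Phys. Rev. D **58**, 105002 (1998).

[3] H. A. Weldon, Nucl. Phys. B **534**, 467 (1998).

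[4] N. P. Landsman, Ann. Phys. (N.Y.) **186**, 141 (1988).

[5] P. A. Henning *et al.*, "Approximate spectral functions in thermal field theory," hep-ph/9510322.

[6] L. Rauber and W. Cassing, "Microcausality in strongly interacting fields," arXiv:1401.5381.

[7] J. Bros and D. Buchholz, Z. Phys. C **55**, 509 (1992).

[8] P. Ali, P. Lowdon, and O. Philipsen, "Towards a consistent perturbation theory at finite temperature," arXiv:2606.14863.

[9] M. P. Heller, A. Serantes, M. Spaliński, and B. Withers, "Rigorous bounds on transport from causality," arXiv:2212.07434.

[10] P. Creminelli, M. Mancini, and W. P. McBlain, "Microcausality bounds on dispersion laws," arXiv:2611.17407.

[11] E. Pajer and B. Salehian, "Microcausality bounds on real dispersion relations," arXiv:2611.38176.

[12] R. Brants, "Causal UV completions of relativistic hydrodynamics," arXiv:2605.21377.

[13] L. Gavassino, "How acausal equations emerge from causal dynamics," arXiv:2604.07031.

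[14] A. Beurling and P. Malliavin, Acta Math. **107**, 291 (1962).

[15] A. Cohen, "Fractal uncertainty in higher dimensions," arXiv:2305.05022.

[16] H. Araki and E. J. Woods, J. Math. Phys. **4**, 637 (1963).

[17] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995).

[18] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed. (North-Holland, 1990).
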